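# A short self-contained proof of the restriction estimate for hyperbolic paraboloids in the range $p\ge 2(d+2)/d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barron's restriction theorem for hyperbolic paraboloids. The proof includes the sharp $L^2$ bilinear restriction estimate on which that theorem rests. We derive this estimate from the textbook $L^2$ bound for nondegenerate oscillatory integrals by a bisection in time. The passage from bilinear to linear estimates is done by cutting frequency space into layers on which the surface is elliptic. No wave packets or Kakeya-type estimates are used.

## 1. Introduction

Let $n=d-1$ and write $\xi=(\xi',\xi'')\in\mathbb R^{n-m}\times\mathbb R^m$. Put
$$M\xi=(\xi',-\xi''),\qquad Q(\xi)=M\xi\cdot\xi,\qquad \Sigma(\xi)=(\xi,Q(\xi)),\qquad e(s)=e^{2\pi i s}.$$
The extension operator is
$$Ef(z)=\int_{\mathbb R^n}f(\xi)\,e(z\cdot\Sigma(\xi))\,d\xi,\qquad z=(x,t)\in\mathbb R^n\times\mathbb R .$$
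Set
$$p_0=\frac{2(d+2)}{d}=\frac{2(n+3)}{n+1}.$$

**Theorem 1.** *Let $d\ge4$ and $0\le m\le \frac d2-1$, and let $f$ be supported in $[-2,2]^n$. Then for all $p\ge p_0$, $\varepsilon>0$ and $R\ge1$,*
$$\|Ef\|_{L^p(B_R)}\le C_{\varepsilon}R^\varepsilon\|f\|_{p}.$$
*For $p>p_0$ one has $\|Ef\|_{L^p(\mathbb R^d)}\le C\|f\|_p$.*

Here and below, constants may depend on $d$ and $p$.

Call two compact sets $U_1,U_2\subset\mathbb R^n$ *separated* if
$$M(\xi-\eta)\cdot(\tilde\xi-\tilde\eta)\ne0\qquad\text{for all }\xi,\tilde\xi\in U_1,\ \ \eta,\tilde\eta\in U_2. \tag{1}$$
On the way to Theorem 1 we prove the following.

**Theorem 2.** *Let $n\ge2$, let $m$ be arbitrary, and let $U_1,U_2$ be separated. If $f$ is supported in $U_1$, $g$ is supported in $U_2$, and $p>p_0$, then*
$$\|Ef\,Eg\|_{L^{p/2}(\mathbb R^d)}\le C_{U_1,U_2}\|f\|_2\|g\|_2 .$$
*At $p=p_0$ the corresponding weak-type estimate holds.*

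### Previous results

Theorem 2, for $p>p_0$, is due to Tao [T2] when $m=0$, following Wolff's work on the cone [W]. In the hyperbolic case it is due to S. Lee [L] and, for $d=3$, to Vargas [V]. J. Lee [JL] treats the strong endpoint for $m=0$. These proofs combine a wave packet decomposition, a count of incidences between tubes, and induction on scales.

Theorem 1 is the main theorem of Barron [B], where the global bound is deduced by Tao's $\varepsilon$-removal argument [T1]. The known routes to it are as follows.

- Bourgain and Guth [BG] proved it for even $d$, using the multilinear restriction theorem [BCT].
- Barron [B] quotes the bilinear theorem. He then runs a broad–narrow argument with two frequency scales, based on a structure lemma for families of caps containing no separated pair.
- Hickman and Iliopoulou [HI] use polynomial partitioning and Bourgain–Demeter decoupling. They obtain $p\ge 2\frac{3d-2m+1}{3d-2m-3}$ for odd $d$ and $p\ge2\frac{3d-2m+2}{3d-2m-2}$ for even $d$. This is the range $p\ge p_0$ when $m=\lfloor d/2\rfloor-1$, and a larger range for smaller $m$.
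- Li [Li] adds polynomial partitioning to Barron's argument. For $d\geq5$ this gives $p>\max\{\frac{2(d^2+2d-2)}{d^2-1},\frac{2(d-m)}{d-m-1}\}$.

### What is new

We claim no new range of exponents. The contribution is the proof, which has two parts. To my knowledge both are new.

1. **The reduction to bilinear estimates (§2).** We decouple in the $m$ negative variables *before* making a broad–narrow decomposition. Within each resulting layer, any two cubes that are not near each other are separated. This removes the structure lemma, the second frequency scale, the spatial localization and the weights of [B]. It also removes any need to track the constant in Theorem 2.

2. **The bilinear estimate (§§3–4).** We show that the operators $E_1^*FE_2$ attached to weights $F$ with distant supports are almost orthogonal. After a regrouping of variables, this is an $L^2$ bound for an oscillatory integral whose mixed Hessian is invertible by (1). Bisecting the weight then gives Theorem 2, directly on all of $\mathbb R^d$.

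A reader who grants Theorem 2, as [B] does, needs only §2. With §§3–4, no restriction, Kakeya, decoupling or $\varepsilon$-removal theorem is quoted.

### Tools

We use Plancherel's theorem, Riesz–Thorin interpolation, the Fourier transform of a Gaussian, and the following standard fact ([H]; [S, Ch. IX, §1]).

**Hörmander's lemma.** *Let $\Phi(X,Y)$ be smooth and real near a compact set $Z\subset\mathbb R^\ell\times\mathbb R^\ell$, with $\det\partial_X\partial_Y\Phi\neq0$ on $Z$. If $b$ is smooth and supported in $Z$, then for $\lambda\ge1$*
$$\Big|\iint e(\lambda\Phi(X,Y))\,b(X,Y)\,\varphi_1(X)\varphi_2(Y)\,dX\,dY\Big|\le C\lambda^{-\ell/2}\|\varphi_1\|_2\|\varphi_2\|_2 .$$
*The constant depends only on $\Phi$, $Z$ and bounds for finitely many derivatives of $b$.*

This is elementary. After a partition of unity, integration by parts bounds the $TT^*$ kernel by $C(1+\lambda|X-X'|)^{-\ell-1}$, and Schur's test applies.

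## 2. Theorem 2 implies Theorem 1

The ingredients are flat decoupling and rescaling, as in [B], and the pointwise dichotomy of [BG].

Fix $p_0<p<\infty$ and $R\geq 1$. In this section $\|\cdot\|$ denotes the norm of $L^p(\mathbb R^n\times[-R,R])$. Let $A$ be the best constant in
$$\|Ef\|\le A\|f\|_p,\qquad \operatorname{supp}f\subset[-2,2]^n .$$
It is finite, by the Hausdorff–Young inequality in $x$. We show that it is bounded independently of $R$.

Let $K$ be a large integer. Partition $[-2,2]^n$ into $K^n$ cubes $\tau$ of side $4/K$. Group the cubes into $K^m$ *layers* $L$ according to the $\xi''$-coordinate $c_L$ of their centres. Write $f_\tau=f1_\tau$ and $f_L=f1_L$. Constants $C$ are independent of $K$ and $R$, and constants $C_K$ are independent of $R$.

**Step 1: decouple the layers.** We claim that
$$\|Ef\|\le CK^{m(1-2/p)}\Big(\sum_L\|Ef_L\|^p\Big)^{1/p}. \tag{2}$$
For $m=0$ there is nothing to prove. Otherwise take $\phi\in C_c^\infty(\mathbb R^m)$ equal to $1$ on $[-2,2]^m$, and let $P_L$ be the Fourier multiplier in $x$ with symbol $\phi(K(\xi''-c_L))$.

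These symbols have bounded overlap, and the $P_L$ are uniformly bounded on $L^\infty$. So the map $(u_L)\mapsto\sum_LP_Lu_L$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, and norm $O(K^m)$ from $\ell^\infty L^\infty$ to $L^\infty$. Interpolating and taking $u_L=Ef_L=P_LEf_L$ gives (2).

**Step 2: each layer is elliptic.** Let $\delta$ be the diameter of the cubes. Call two cubes $\tau,\sigma$ in the same layer *far* if the difference $\Delta$ of their centres satisfies $|\Delta|\ge3\delta$. Since $\Delta''=0$, we have $M\Delta\cdot\Delta=|\Delta|^2$. Hence, whenever $|a|,|b|\le\delta$,
$$M(\Delta+a)\cdot(\Delta+b)\ge|\Delta|^2-2\delta|\Delta|-\delta^2>0 .$$
So the closures of far cubes are separated.

At a given point $z$, choose $\sigma\subset L$ maximizing $|Ef_\sigma(z)|$. All but $O(1)$ of the cubes $\tau\subset L$ are far from $\sigma$, and each satisfies $|Ef_\tau(z)|\le|Ef_\tau(z) Ef_\sigma(z)|^{1/2}$. Therefore
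$$|Ef_L|\le C\max_{\tau\subset L}|Ef_\tau|+\sum_{\tau,\sigma\subset L\ \text{far}}|Ef_\tau\, Ef_\sigma|^{1/2}.$$
Apply Theorem 2 to each of the finitely many far pairs, and use $\|f_\tau\|_2\le C\|f_L\|_p$. This gives
$$\|Ef_L\|\le C\Big(\sum_{\tau\subset L}\|Ef_\tau\|^p\Big)^{1/p}+C_K\|f_L\|_p. \tag{3}$$

**Step 3: rescale.** If $\tau$ has centre $c$, then $g(\xi)=f_\tau(c+\xi/K)$ is supported in $[-2,2]^n$, and
$$|Ef_\tau(x,t)|=K^{-n}\Big|Eg\Big(\frac{x+2tMc}{K},\frac t{K^2}\Big)\Big|,\qquad \|g\|_p=K^{n/p}\|f_\tau\|_p.$$
The time interval only shrinks under this change of variables, so
$$\|Ef_\tau\|\le K^{-n+(2n+2)/p}A\,\|f_\tau\|_p. \tag{4}$$

**Conclusion.** Combining (2), (3) and (4), we get
$$A\le CK^{\gamma}A+C_K,\qquad \gamma=\frac{2(n-m+1)}p-(n-m).$$
The hypothesis $m\le\frac d2-1$ says that $n-m\ge \frac d2$. Thus
$$p>p_0=2+\frac4d\ge2+\frac2{n-m},$$
which means $\gamma<0$. Fix $K$ with $CK^\gamma\le\frac12$. Then $A\le2C_K$, and letting $R\to\infty$ proves the global estimate for $p_0<p<\infty$. The case $p=\infty$ is trivial.

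It remains to treat $p=p_0$. Plancherel's theorem in $x$ gives $\|Ef\|_{L^2(B_R)}\le(2R)^{1/2}\|f\|_2$. Interpolating with the global estimate at an exponent $p>p_0$ gives
$$\|Ef\|_{L^{p_0}(B_R)}\le C_pR^{\vartheta/2}\|f\|_{p_0},\qquad \frac1{p_0}=\frac\vartheta2+\frac{1-\vartheta}p .$$
Since $\vartheta\to0$ as $p\downarrow p_0$, Theorem 1 follows. $\square$

## 3. Proof of Theorem 2

From now on implicit constants may depend on $U_1$ and $U_2$, and $\|\cdot\|$ denotes the $L^2$ operator norm.

By compactness, $U_1$ and $U_2$ have compact neighbourhoods $V_1$ and $V_2$ that are still separated. Choose $\chi_j\in C_c^\infty(\operatorname{int}V_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $U_j$. Put $E_jf=E(\chi_jf)$.

For a bounded integrable function $F$ on $\mathbb R^{n+1}$, define the operator $T_F=E_1^*FE_2$ on $L^2(\mathbb R^n)$ by
$$\langle T_Fg,f\rangle=\int F\,E_2g\;\overline{E_1f}\,dz .$$
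We have $\|E_jf\|_\infty\lesssim\|f\|_2$, and $\|E_jf(\cdot,t)\|_2\le\|f\|_2$ for each $t$. Hence
$$\|T_F\|\lesssim\|F\|_1,\qquad\quad \|T_F\|\le\int\|F(\cdot,t)\|_\infty\,dt. \tag{5}$$
The following lemma is proved in §4.

**Lemma 3.** *If the supports of $F$ and $G$ are at distance at least $\rho\ge1$, then*
$$\|T_G^*T_F\|+\|T_GT_F^*\|\lesssim\rho^{-(n-1)/2}\|F\|_2\|G\|_2 .$$

We also use a two-operator form of the Cotlar–Stein principle. For any bounded operators $T_+,T_-$,
$$\|T_++T_-\|^2\le\max_\pm\|T_\pm\|^2+\|T_+T_-^*\|+2\|T_+^*T_-\|. \tag{6}$$
To see this, let $Wg=(T_+g,T_-g)$. Expanding $\|T_+g+T_-g\|_2^2$ gives $\|T_++T_-\|^2\le\|W\|^2+2\|T_+^*T_-\|$. Moreover,
$$\|W\|^2=\|WW^*\|=\left\|\begin{pmatrix}T_+T_+^*&T_+T_-^*\\ T_-T_+^*&T_-T_-^*\end{pmatrix}\right\|\le\max_\pm\|T_\pm\|^2+\|T_+T_-^*\|.$$

**Bisection.** Define
$$N(v)=\sup\{\|T_F\|:\ |F|\le1,\ \|F\|_1\le v\}.$$
We claim that
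$$N(v)\lesssim v^{2/(n+3)}\qquad\text{for all }v>0. \tag{7}$$
By (5) we have $N(v)\lesssim v$, which settles the case $v\le1$.

Let $v>1$ and put $\rho=v^{2/(n+3)}$. Take $F$ with $|F|\le1$ and $\|F\|_1\le v$. Choose $t_0$ so that each of the half-spaces $t<t_0$ and $t>t_0$ carries half of $\int|F|$. Split
$$F=F_-+F_0+F_+$$
according to whether $t<t_0-\rho$, $|t-t_0|\le\rho$, or $t>t_0+\rho$.

By (5), $\|T_{F_0}\|\le2\rho$. Also $\|F_\pm\|_2^2\le\|F_\pm\|_1\le v/2$. So (6) and Lemma 3 give
$$\|T_{F_+}+T_{F_-}\|^2\le N(v/2)^2+C\rho^{-(n-1)/2}v=N(v/2)^2+C\rho^2 .$$
It follows that
$$N(v)\le N(v/2)+Cv^{2/(n+3)}.$$
Iterating until the argument is at most $1$ and summing the geometric series proves (7).

**Conclusion.** Let $f,g$ be as in Theorem 2, with $\|f\|_2=\|g\|_2=1$. Then $Ef=E_1f$ and $Eg=E_2g$. Let $\alpha>0$, and let $S$ be any subset of $\{|Ef\,Eg|>\alpha\}$ of finite measure. Choose $F$ with $|F|=1_S$ and $F\,Eg\,\overline{Ef}\ge0$. By (7),
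$$\alpha|S|\le\langle T_Fg,f\rangle\lesssim|S|^{2/(n+3)}.$$
Therefore
$$|\{|Ef\,Eg|>\alpha\}|\lesssim\alpha^{-(n+3)/(n+1)}=\alpha^{-p_0/2}.$$
This is the weak-type estimate. Since also $|Ef\,Eg|\lesssim1$, integrating in $\alpha$ gives the $L^{p/2}$ estimate for every $p>p_0$. $\square$

## 4. Proof of Lemma 3

The adjoint $T_F^*=E_2^*\overline FE_1$ has the same form as $T_F$ with the indices exchanged, and (1) is symmetric. So it suffices to bound $T_G^*T_F$.

Let $\|g\|_2=\|h\|_2=1$ and put $k=E(\chi_1^2)$. Since $E_1E_1^*$ is convolution with $k$,
$$\langle T_Fg,T_Gh\rangle=\iint k(w-z)\,F(z)E_2g(z)\,\overline{G(w)E_2h(w)}\,dz\,dw. \tag{8}$$
Take a smooth $\beta\ge0$ supported in $\{\frac12\le|u|\le2\}\subset\mathbb R^{n+1}$, with $\sum_{j\ge0}\beta(2^{-j}u)=1$ for $|u|\ge1$. Let $I_\lambda$ be the integral (8) with the factor $\beta((w-z)/\lambda)$ inserted. By the hypothesis on the supports, (8) equals $\sum_{j\ge0}I_{2^j\rho}$. Since $n\ge2$, it suffices to prove
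$$|I_\lambda|\lesssim\lambda^{-(n-1)/2}\|F\|_2\|G\|_2\qquad(\lambda\ge1). \tag{9}$$

Cut $F$ and $G$ along a grid of cubes of side $\lambda$. In $I_\lambda$ each cube interacts with only $O(1)$ cubes. By the Cauchy–Schwarz inequality, we may therefore assume that $F$ and $G$ are each supported in one cube. A common translation of $z$ and $w$ only multiplies $g$ and $h$ by a unimodular function. So we may also assume that $F$ is supported in $[0,\lambda]^{n+1}$.

**Step 1: the kernel.** For $u=(x,t)$ with $t\ne0$, the function $\xi\mapsto u\cdot\Sigma(\xi)$ has critical point and critical value
$$\xi(u)=-\frac{Mx}{2t},\qquad\psi(u)=-\frac{Q(x)}{4t}.$$
Direct differentiation gives $\nabla\psi(u)=\Sigma(\xi(u))$.

Let $\Omega=\{u:t\neq0,\ \xi(u)\in\operatorname{int}V_1\}$. We use the usual stationary phase formula
$$\beta(u)k(\lambda u)=\lambda^{-n/2}e(\lambda\psi(u))\,a_\lambda(u)+O(\lambda^{-2n}). \tag{10}$$
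Here the $a_\lambda$ are supported in a fixed compact subset of $\Omega$, and each of their derivatives is bounded uniformly in $\lambda\ge1$.

To verify (10), consider the points $u\in\operatorname{supp}\beta$ such that $x+2tM\xi=0$ for some $\xi\in\operatorname{supp}\chi_1$. They form a compact subset of $\Omega$. Let $\kappa\in C_c^\infty(\Omega)$ equal $1$ near this set. Integration by parts in $\xi$ shows that $(1-\kappa(u))\beta(u)k(\lambda u)=O(\lambda^{-2n})$.

On $\operatorname{supp}\kappa$, the formula for the Fourier transform of a Gaussian gives
$$k(\lambda u)=\frac{c_\pm\,e(\lambda\psi(u))}{|2\lambda t|^{n/2}}\int\widehat{\chi_1^2}(y)\,e\Big(y\cdot\xi(u)-\frac{Q(y)}{4\lambda t}\Big)\,dy,$$
where $c_\pm$ is unimodular and depends only on the sign of $t$. Since $\widehat{\chi_1^2}$ is a Schwartz function, every $u$-derivative of the last integral is bounded on $\operatorname{supp}\kappa$, uniformly in $\lambda\ge1$. This proves (10).

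The error term in (10) contributes to $I_\lambda$ at most
$$C\lambda^{-2n}\|F\|_1\|G\|_1\lesssim\lambda^{1-n}\|F\|_2\|G\|_2,$$
which is acceptable for (9).

**Step 2: regroup the variables.** In the main term, write $E_2g$ and $E_2h$ as integrals in $\eta$ and $\zeta$ respectively, and replace $(z,w)$ by $(\lambda z,\lambda w)$. The key step is to pair $F$ with $h$, and $G$ with $g$. Set
$$X=(z,\zeta)\in\mathbb R^{2n+1},\qquad Y=(w,\eta)\in\mathbb R^{2n+1}.$$
The main term becomes
$$\lambda^{2(n+1)-\frac n2}\iint e(\lambda\Phi)\,b_\lambda\;\big[F(\lambda z)\overline{h(\zeta)}\big]\,\big[\overline{G(\lambda w)}g(\eta)\big]\,dX\,dY, \tag{11}$$
where
$$\Phi=z\cdot\Sigma(\eta)-w\cdot\Sigma(\zeta)+\psi(w-z),\qquad b_\lambda=\omega(z)\,a_\lambda(w-z)\,\chi_2(\eta)\chi_2(\zeta).$$
Here $\omega\in C_c^\infty$ is a fixed function equal to $1$ on $[0,1]^{n+1}$.

The amplitudes $b_\lambda$ have uniformly bounded derivatives. They are supported in a fixed compact set on which $w-z\in\Omega$ and $\eta,\zeta\in V_2$.

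**Step 3: the mixed Hessian is invertible on this set.** Write $w-z=(x,t)$ and $\xi=\xi(w-z)$, so that $t\neq0$ and $\xi\in V_1$. Fix $X$, and suppose that the derivative of $\nabla_X\Phi$ in a direction $\dot Y=(\dot x,\dot t,\dot\eta)$ vanishes. We must show that $\dot Y=0$. Let $\dot\xi$ denote the derivative of $\xi$ in this direction.

Since $\nabla_z\Phi=\Sigma(\eta)-\Sigma(\xi)$, we get
$$\dot\eta=\dot\xi,\qquad M(\eta-\xi)\cdot\dot\xi=0. \tag{12}$$
From $\nabla_\zeta\Phi$ we get $\dot x=-2\dot tM\zeta$. On the other hand, differentiating $x=-2tM\xi$ gives $\dot x=-2\dot tM\xi-2tM\dot\xi$. Comparing the two,
$$t\,\dot\xi=\dot t\,(\zeta-\xi). \tag{13}$$
By (12) and (13),
$$\dot t\;M(\eta-\xi)\cdot(\zeta-\xi)=0 .$$
Since $V_1$ and $V_2$ are separated, this forces $\dot t=0$. Then $\dot x=0$ and $\dot\eta=\dot\xi=0$, as required.

**Step 4: apply Hörmander's lemma.** The two bracketed functions in (11) have $L^2$ norms $\lambda^{-(n+1)/2}\|F\|_2$ and $\lambda^{-(n+1)/2}\|G\|_2$. With $\ell=2n+1$, the lemma bounds (11) by a constant times
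$$\lambda^{2(n+1)-\frac n2}\,\lambda^{-\frac{2n+1}2}\,\lambda^{-(n+1)}\|F\|_2\|G\|_2=\lambda^{-\frac{n-1}2}\|F\|_2\|G\|_2 .$$
This proves (9) and Lemma 3, and completes the proofs of Theorems 1 and 2. $\square$

### Sources of the ideas

The dyadic decomposition of $k$ is the one used by Tomas [To]. Operators of the form $E^*FE$ are central in the theory of Strichartz estimates for orthonormal systems [FLLS]. Bisecting time according to mass rather than length is the device of Christ and Kiselev [CK]. Lemma 3 plays the role of the "two ends" tube count in [W], [T2] and [L].
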